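\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,enumerate}

\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\pk}{\mathcal P(K)}
\newcommand{\cG}{\mathcal G}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\veps}{\varepsilon}
\newcommand{\Dl}{\underline D}
\newcommand{\Du}{\overline D}
\newcommand{\ssep}{s_{\rm sep}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{BAY}{Theorem A (Bayart)}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title{Which $L^q$-spectra does a typical measure reach?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For an infinite compact set $K\subset\R^d$, we determine all the functions of $q\in\R$ that are limits, along a sequence of scales, of the $L^q$-dimensions of a typical probability measure on $K$. A theorem of Bayart gives the two envelopes of this family for $q\neq1$. We deduce the exact upper $L^1$-dimension of a typical measure. We also answer two questions of Bayart, by finding the optimal bound for the upper $L^q$-dimensions of all measures when $q\geq1$, and the prevalent $L^q$-dimensions when $q<0$.
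\end{abstract}

\maketitle

\section{Introduction}

Fix an infinite compact set $K\subset\R^d$, and give the space $\pk$ of its Borel probability measures the weak topology. A property is \emph{typical} if it holds on a residual subset of $\pk$. Balls are open and Euclidean. For a finite measure $\mu$ on $K$, $0<r<1$ and $q\in\R$, put
$$I_\mu(r,q)=\int\mu\big(B(x,r)\big)^{q-1}\,d\mu(x).$$
For $\mu\in\pk$, the $L^q$-dimension at scale $r$ is
$$D_\mu(r,q)=\frac{\log_{1/r}I_\mu(r,q)}{1-q}\quad(q\ne1),\qquad D_\mu(r,1)=\int\log_r\mu\big(B(x,r)\big)\,d\mu(x).$$
Its lower and upper limits as $r\to0$ are the $L^q$-dimensions $\Dl_\mu(q)$ and $\Du_\mu(q)$ of Hentschel and Procaccia \cite{HP}.

Olsen \cite{Ol05,Ol07,Ol08} obtained the first results on their typical values, and Bayart \cite{Bay} computed these values for $q\ne1$. His statement needs some notation. Let $\cQ_r$ be the grid of half-open cubes of side $r/(2\sqrt d)$, and let $N_r(E)$ be the number of these cubes that meet $E$. Let $G_r$ be the graph on $K$ in which two distinct points are adjacent when their distance is less than $r$, and let $C_r$ be its number of components. Set
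\begin{gather*}
s=\overline{\dim}_BK,\qquad \ssep=\liminf_{r\to0}\log_{1/r}C_r,\\
s_u=s_u(K)=\inf_{k\geq1}\ \inf_{x_1,\dots,x_k\in K}\ \inf_{\rho>0}\ \limsup_{r\to0}\ \min_{i\le k}\ \log_{1/r}N_r\big(K\cap B(x_i,\rho)\big).
\end{gather*}
(In \cite{Bay}, $\ssep$ is defined by counting clusters of dyadic cubes of side $2^{-n}$ meeting $K$, two cubes being adjacent in the proofs when their closures meet. That count lies between $C_{3\sqrt d\,2^{-n}}$ and $C_{2^{-n}}$, so it gives the same exponent.)

\begin{BAY}
Every $\mu\in\pk$ satisfies $\Du_\mu(q)\le\dim_PK$ for $q\geq1$ and $\Du_\mu(q)\le s$ for $0\le q<1$. For a typical $\mu$:
\begin{itemize}
\item $\Dl_\mu(q)=0$ for $q>0$, and $\Dl_\mu(q)=\ssep$ for $q\le0$;
\item $\Du_\mu(q)=s_u$ for $q>1$, $\Du_\mu(q)=s$ for $0\le q<1$, and $\Du_\mu(q)=+\infty$ for $q<0$.
\end{itemize}
\end{BAY}

Bayart also showed that $\Du_\mu(1)$ need not be typically constant, and he found the smallest closed interval that typically contains it. Three questions remain.
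\begin{itemize}
\item Which point of this interval is $\Du_\mu(1)$?
\item What is the best bound for $\Du_\mu(q)$, $q\geq1$, over all measures? This is asked in \cite[Section 7.2]{Bay}.
\item Theorem A treats each $q$ along its own sequence of scales. What does the whole function $D_\mu(r,\cdot)$ do as $r\to0$?
\end{itemize}

The first two answers involve the following quantities.

\begin{definition}
For $\mu\in\pk$, let
$$\Phi(\mu)=\inf_{\rho>0}\ \limsup_{r\to0}\int\log_{1/r}N_r\big(K\cap B(x,\rho)\big)\,d\mu(x).$$
\end{definition}

\begin{definition}[Balka and Keleti \cite{BK}]
Let $\Delta\subset(0,\infty)$ be a union of intervals $[a,b)$ with $\inf\Delta=0$. The dimension $\dim_H^\Delta E$ is the infimum of the $t\geq0$ for which $E$ has countable covers $(U_i)$ with $\diam U_i\in\Delta$ and $\sum_i(\diam U_i)^t$ arbitrarily small. The \emph{universal restricted Hausdorff dimension} of $E$ is $\dim_UE=\sup_\Delta\dim_H^\Delta E$.
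\end{definition}

Each $\dim_H^\Delta$ is monotone, countably stable and at most $\dim_P$ \cite[Proposition 3.4]{BK}.

\begin{theorem}\label{T:table}
For every infinite compact set $K\subset\R^d$, the following table holds.
$$\renewcommand{\arraystretch}{1.35}
\begin{array}{c|c|c|c|}
&\sup_{\mu\in\pk}\Du_\mu(q)&\text{typical }\Dl_\mu(q)&\text{typical }\Du_\mu(q)\\ \hline
q>1&\dim_UK&0&s_u\\ \hline
q=1&\dim_UK&0&\Phi(\mu)\\ \hline
0<q<1&s&0&s\\ \hline
q=0&s&\ssep&s\\ \hline
q<0&+\infty&\ssep&+\infty\\ \hline
\end{array}$$
\end{theorem}

The new entries are $\dim_UK$ and $\Phi(\mu)$. The gain over the packing dimension can be as large as possible: in Example \ref{E:gap}, $\dim_PK=d$ and $\dim_UK=0$. For $K=\{0\}\cup[1,2]$, Bayart's interval is $[0,1]$, and Theorem \ref{T:table} gives the typical identity $\Du_\mu(1)=\mu([1,2])$.

\medskip

We come to the third question, which is our main subject. Call $D:\R\to[0,+\infty]$ a \emph{limit spectrum} of $\mu$ if $D_\mu(r_n,\cdot)\to D$ pointwise for some sequence $r_n\to0$. The functions $D_\mu(r,\cdot)$ are nonincreasing. By Helly's theorem, $\Dl_\mu$ and $\Du_\mu$ are therefore the lower and upper envelopes of the limit spectra. We describe these spectra through the geometry of $K$ along sequences of scales.

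\begin{definition}
A triple $(h,c,\cG)$ is a \emph{profile} of $K$ if, for some sequence $r_n\to0$, the following hold.
\begin{enumerate}[(i)]
\item For each $x\in K$, the lower and upper limits in $n$ of $\log_{1/r_n}N_{r_n}(K\cap B(x,\rho))$ both tend to $h(x)$ as $\rho\to0$.
\item $\log_{1/r_n}C_{r_n}\to c$.
\item $\cG$ is a class of finite graphs. Up to isomorphism, each member of $\cG$ is an induced subgraph of $G_{r_n}$ for all large $n$, and any other finite graph is one for only finitely many $n$.
\end{enumerate}
\end{definition}

\begin{definition}
A function $D:\R\to[0,+\infty]$ is \emph{admissible} if it is nonincreasing, $D(0)<\infty$, the function $\tau(q)=(1-q)D(q)$ is convex, and $\tau(q)/q$ is nonincreasing on $(1,\infty)$. We then write
$$\tau^\flat(q)=\inf_{q\le p<0}\frac qp\,\tau(p)\qquad(q<0).$$
\end{definition}

Finally, let $\Gamma$ be a finite graph whose vertices carry real weights $w_v$. Let $\underline w_v$ be the least weight among $v$ and its neighbours, and put
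$$\tau_{\Gamma,w}(q)=\max_{v}\big((1-q)\underline w_v-w_v\big).$$
For the empty graph, which belongs to every $\cG$, this is $-\infty$.

\begin{theorem}\label{T:main}
Let $K\subset\R^d$ be infinite and compact.
\begin{enumerate}[\rm(a)]
\item If $\supp\mu=K$, then every limit spectrum $D$ of $\mu$ is admissible, and some profile $(h,c,\cG)$ satisfies the following two conditions.
\begin{itemize}
\item[\rm(C1)] $c\le D(0)\le\max h$, $\ D(1+)\le\inf h$, and $D(1)\le\int\min\big(h,D(1-)\big)\,d\mu$.
\item[\rm(C2)] On $(-\infty,0)$, $\tau$ lies in the closure, for pointwise convergence, of the set of functions $\max(\tau^\flat,\tau_{\Gamma,w})$ with $\Gamma\in\cG$ and $w$ arbitrary.
\end{itemize}
\item A typical $\mu$ has support $K$, and every admissible $D$ satisfying {\rm(C1)} and {\rm(C2)} for some profile is a limit spectrum of $\mu$.
\item If $K$ contains a uniformly perfect set, then {\rm(C2)} may be omitted in {\rm(b)}.
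\end{enumerate}
\end{theorem}

A set $E$ with at least two points is \emph{uniformly perfect} if there is $\kappa>0$ such that, for every $x\in E$ and $0<t<\diam E$, some $y\in E$ satisfies $\kappa t\le|x-y|\le t$. Nontrivial continua and self-similar sets are examples.

Condition (C2) is automatic when $\tau^\flat=\tau$, that is, when $\tau(q)/q$ is nonincreasing on $(-\infty,0)$. This includes the case where $D=+\infty$ on $(-\infty,0)$. So, for every $K$, the restrictions of the typical limit spectra to $[0,\infty)$ are described by admissibility and (C1) alone. On the whole line, (C2) cannot be omitted in general (Example \ref{E:lac}).

\begin{example}
If $K=[0,1]^d$, every profile has $h\equiv d$ and $c=0$. The limit spectra of a typical measure are exactly the admissible functions with $D(0)\le d$. If $K$ is self-similar of dimension $\beta$ and satisfies the strong separation condition, then $h\equiv\beta$, and $c=\beta$ by \cite[Section 3.3]{Bay}. The limit spectra of a typical measure are then exactly the admissible functions with $D(0)=\beta$.
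\end{example}

Theorem \ref{T:main} also shows constraints between different values of $q$. For instance, let $\supp\mu=K$ and suppose that a limit spectrum satisfies $D(q)=\ssep$ for some $q<0$. Then $D(0)=\ssep$, and convexity forces $D=\ssep$ on $[q,1)$. Thus, when $\ssep>0$, no sequence of scales reaches the typical lower dimensions at a negative $q$ and at a point of $(0,1)$ together.

The closest earlier result is in \cite[Section 7.3]{Bay}, which finds the accumulation points of $D_\mu(r,q)$ for one fixed $q\ne1$. Buczolich and Seuret \cite{BS} studied the multifractal formalism for typical measures on the cube. Barral \cite{Bar} solved the inverse problem for $L^q$-spectra defined through packings, where the support is not prescribed. From \cite{Bay} we borrow the idea of spreading rapidly decreasing masses along a connected graph (Lemma \ref{L:open}). The treatment of (C2) rests on a sampling argument (Lemma \ref{L:sample}).

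\medskip

Section 2 collects the tools. Section 3 proves part (a) of Theorem \ref{T:main}, and Section 4 proves parts (b) and (c). Theorem \ref{T:table} is proved in Section 5. Section 6 solves the problem on prevalence posed in \cite[Section 7.4]{Bay}.

\section{Preliminaries}

\subsection{Elementary estimates}
The ball $B(x,r)$ contains the cube $Q(x)\in\cQ_r$ in which $x$ lies, and it meets a bounded number of cubes of $\cQ_r$. Hence, for a finite measure $\mu$, a Borel set $A$ and $t>0$,
\begin{gather}
\mu\{x\in A;\ \mu(B(x,r))\le t\}\le tN_r(A),\label{e:small}\\
I_\mu(r,0)\le\#\{Q\in\cQ_r;\ \mu(Q)>0\},\label{e:zero}\\
I_\mu(r,q)\asymp\sum_{Q\in\cQ_r}\mu(Q)^q\qquad(q>1).\label{e:cubes}
\end{gather}
The constants in \eqref{e:cubes} depend only on $q$ and $d$. All the integrals $I_\mu(r,q)$ are finite, since $\mu(B(x,r))$ is bounded below on $\supp\mu$.

For $\mu\in\pk$, write $e_r(x)=\log_r\mu(B(x,r))$. By \eqref{e:small}, $\mu\{e_r\geq t\}=O(r^{t-d})$ uniformly in $t$, so that
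\begin{equation}\label{e:tail}
\int_{\{e_r>d+1\}}e_r\,d\mu\to0\qquad(r\to0).
\end{equation}
By Jensen's inequality, $D_\mu(r,\cdot)$ is nonincreasing. By H\"older's inequality, $\log I_\mu(r,\cdot)$ is convex.

Let $\Gamma$ be a nonempty finite induced subgraph of $G_r$, and let $\sigma=\sum_{v\in\Gamma}r^{w_v}\delta_v$. Then $\sigma(B(v,r))\asymp r^{\underline w_v}$, and therefore
\begin{equation}\label{e:graph}
I_\sigma(r,q)\asymp r^{-\tau_{\Gamma,w}(q)},
\end{equation}
with constants depending only on $q$ and on the number of vertices.

\subsection{Profiles}
Every sequence $r_n\to0$ has a subsequence along which $K$ has a profile. To see this, apply the diagonal argument to $\log_{1/r_n}C_{r_n}$, to the countably many finite graphs, and to $\log_{1/r_n}N_{r_n}(K\cap U)$, where $U$ runs over the rational balls meeting $K$.

The function $h$ is upper semicontinuous, with values in $[0,d]$. By compactness, for nonempty $A\subset K$,
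\begin{equation}\label{e:max}
\limsup_n\log_{1/r_n}N_{r_n}(A)\le\max_{\overline A}h,\qquad \lim_n\log_{1/r_n}N_{r_n}(K)=\max h.
\end{equation}
In particular $c\le\max h$.

\begin{lemma}\label{L:profile}
As $(h,c,\cG)$ runs over the profiles of $K$, the least value of $c$ is $\ssep$. The largest values of $\max h$, $\inf h$ and $\int h\,d\mu$ are respectively $s$, $s_u$ and $\Phi(\mu)$.
\end{lemma}

\begin{proof}
The statements on $\ssep$ and $s$ follow from the definitions and \eqref{e:max}. We have $\liminf_n\log_{1/r_n}N_{r_n}(K\cap B(x,\rho))\geq h(x)$ for all $x\in K$ and $\rho>0$. This gives $\inf h\le s_u$ and, by Fatou's lemma, $\int h\,d\mu\le\Phi(\mu)$.

Let $(x_i)$ be dense in $K$. Choose $r_n<1/n$ such that
$$\log_{1/r_n}N_{r_n}\big(K\cap B(x_i,1/n)\big)\geq s_u-1/n\qquad(i\le n).$$
The profile along any subsequence satisfies $h\geq s_u$.

Similarly, choose $r_n<1/n$ such that
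$$\int\log_{1/r_n}N_{r_n}\big(K\cap B(x,1/n)\big)\,d\mu(x)\geq\Phi(\mu)-1/n.$$
Along a subsequence having a profile, the integrands are uniformly bounded and their upper limit is at most $h$. So $\int h\,d\mu\geq\Phi(\mu)$.
\end{proof}

\subsection{The topology on $\pk$}
We use the metric
$$L(\mu,\nu)=\sup\Big\{\int\varphi\,d(\mu-\nu);\ |\varphi|\le1,\ \operatorname{Lip}\varphi\le1\Big\}.$$
A measure $\nu\in\pk$ is called \emph{$r$-spread} if its support is finite and meets every component of $G_r$.

\begin{lemma}\label{L:open}
Let $\nu$ be $r$-spread, let $F\subset\R$ be finite and let $\veps>0$. There are $r'\in(0,r)$ and a nonempty open set of measures $\lambda\in\pk$ satisfying $L(\lambda,\nu)<\veps$ and $|D_\lambda(r',q)-D_\nu(r,q)|<\veps$ for all $q\in F$.
\end{lemma}

\begin{proof}
Let $y\in K$ be at distance less than $r$ from $\supp\nu$. Then $\nu(B(y,r))>0$, so $D_{(1-\eta)\nu+\eta\delta_y}(r,q)\to D_\nu(r,q)$ as $\eta\to0$, for every $q$. Each point of $K$ is joined to $\supp\nu$ by a path of $G_r$. We can thus add the vertices of finitely many paths, one at a time and with small enough masses. In this way we reduce to the case where every point of $K$ is at distance less than $r$ from $T=\supp\nu$.

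If $r'<r$ is close to $r$, this remains true for $r'$, and no distance between points of $T$ lies in $[r',r)$. So $D_\nu(r',q)$ is close to $D_\nu(r,q)$ on $F$. It remains to see that $\lambda\mapsto D_\lambda(r',q)$ is continuous at $\nu$.

Choose $\delta>0$ so small that the following hold:
\begin{itemize}
\item the balls $B(t,\delta)$, $t\in T$, are disjoint;
\item $\big||t-t'|-r'\big|>2\delta$ for all $t,t'\in T$;
\item $\dist(x,T)<r'-\delta$ for all $x\in K$.
\end{itemize}
As $\lambda\to\nu$, we have $\lambda(B(t,\delta))\to\nu(\{t\})$, and the mass outside these balls tends to $0$. Moreover $\lambda(B(x,r'))$ tends to $\nu(B(t,r'))$ uniformly for $x\in B(t,\delta)$, and it stays bounded below uniformly for $x\in K$. Continuity follows.
\end{proof}

\begin{proposition}\label{P:baire}
A typical $\mu$ has support $K$ and has the following property. Let $D:\R\to[0,\infty)$ be continuous on $\R\setminus\{1\}$. Suppose that, for every $\veps>0$ and every finite $F\subset\Q$, there are $r<\veps$ and an $r$-spread $\nu$ with $L(\mu,\nu)<\veps$ and $|D_\nu(r,\cdot)-D|<\veps$ on $F$. Then $D$ is a limit spectrum of $\mu$.
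\end{proposition}

\begin{proof}
The measures charging a given ball that meets $K$ form a dense open set. So full support is typical.

Let $V$ run over a countable base of $\R^\Q$, and let $k\geq1$. Denote by $\mathcal O_{V,k}$ the interior of the set of $\lambda$ such that $D_\lambda(r,\cdot)|_\Q\in V$ for some $r<1/k$. The boundary of an open set is nowhere dense, so a typical $\mu$ avoids the boundaries of all the $\mathcal O_{V,k}$.

Take such a $\mu$, a function $D$ as in the statement, and $V$ containing $D|_\Q$. By Lemma \ref{L:open}, $\mu$ lies in the closure of $\mathcal O_{V,k}$, hence in $\mathcal O_{V,k}$. This gives $r_n\to0$ with $D_\mu(r_n,\cdot)\to D$ on $\Q$. Monotonicity in $q$ extends the convergence to the irrationals, where $D$ is continuous.
\end{proof}

\subsection{Convex functions and graphs}
Let $D$ be admissible. The convex function $\tau$ is nonpositive on $[1,\infty)$, so it is nonincreasing. A pair $(f,\alpha)$ is called a \emph{minorant} if $f-\alpha q\le\tau(q)$ for all $q$. Taking $q=0$ and $q=1$ gives $f\le\min(D(0),\alpha)$.

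\begin{lemma}\label{L:convex}
\begin{enumerate}[\rm(a)]
\item The right tangent to $\tau$ at any $q>0$ is a minorant with $f\geq0$.
\item If $\tau$ is finite at some negative point, then $\tau^\flat(q)=\sup(f-\alpha q)$ for $q<0$, the supremum being over the minorants with $f\geq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The function $\tau(q)/q=(1/q-1)D(q)$ is nonincreasing on $(0,1]$, hence on $(0,\infty)$. Its right derivative at $q$ is $-f/q^2$.

(b) If $(f,\alpha)$ is a minorant with $f\geq0$ and $q\le p<0$, then $\frac qp\tau(p)\geq\frac qpf-\alpha q\geq f-\alpha q$. Conversely, let $t<\tau^\flat(q)$. The segment from $(q,t)$ to the origin lies on or below the graph of $\tau$, so a line separates it from the epigraph. This line is not vertical, because $\tau$ is finite near $0$. It is a minorant with $f\geq0$ and $f-\alpha q\geq t$.
\end{proof}

Let $P_3$ be the path with three vertices, and let $kP_3$ be the disjoint union of $k$ copies of it. We call $\cG$ \emph{rich} if it contains $kP_3$ for every $k$.

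\begin{lemma}\label{L:rich}
If $\cG$ is rich, then every admissible $D$ satisfies {\rm(C2)}.
\end{lemma}

\begin{proof}
Let $q_0=\inf\{q;\ \tau(q)<\infty\}$. If $q_0=0$, then $\tau^\flat=\tau=+\infty$ on $(-\infty,0)$. So assume $q_0<0$.

For $f\le0\le\alpha$, the path $P_3$ with successive weights $0,\alpha,\alpha-f$ has $\tau_{\Gamma,w}(q)=\max(0,f-\alpha q)$. Disjoint unions correspond to maxima, and $\tau^\flat\geq0$. It therefore suffices to approximate $\tau$, on a finite set $F\subset(-\infty,0)$, by the maximum of $\tau^\flat$ and of finitely many lines with $f\le0\le\alpha$.

At each $q\in F$ with $q>q_0$, take a tangent $(f,\alpha)$ to $\tau$. It has $\alpha\geq0$. If $f\geq0$, then $\tau^\flat(q)=\tau(q)$ by Lemma \ref{L:convex}. Otherwise we use this tangent as one of the lines.

If $q_0>-\infty$, fix a large $R$ and add a line through $(q_0,\min(\tau(q_0),R))$. Take it so steep that it is negative at $0$ and on $F\cap(q_0,0)$, and larger than $R$ on $F\cap(-\infty,q_0)$. Letting $R\to\infty$ completes the proof.
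\end{proof}

\subsection{A sampling lemma}
A measure carried by a bounded number of cubes can be replaced by a measure with a bounded number of atoms.

\begin{lemma}\label{L:sample}
Let $M\geq1$ be an integer and let $F\subset(-\infty,0)$ be finite and nonempty. Let $\lambda\neq0$ be a finite measure on $K$ carried by at most $M$ cubes of $\cQ_r$. Then there is a positive measure $\sigma$, supported on at most $n=(2M+2)\#F$ points of $K$, such that
$$I_\sigma(r,p)\asymp I_\lambda(r,p)\qquad(p\in F).$$
The constants depend only on $M$ and $F$.
\end{lemma}

\begin{proof}
Write $b(x)=\lambda(B(x,r))$ and $I(q)=I_\lambda(r,q)$. Independently for each $q\in F$, run a Markov chain $z_{q,0},\dots,z_{q,2M+1}$. The point $z_{q,0}$ has law $b^{q-1}\lambda/I(q)$. Given the past, $z_{q,j}$ has law $\lambda|_{B(z_{q,j-1},r)}/b(z_{q,j-1})$. Attach to these points the masses
$$\omega_{q,0}=I(q)\,b(z_{q,0})^{1-q},\qquad\omega_{q,j}=b(z_{q,j-1})\quad(j\geq1).$$
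For each index $v=(q,j)$ and each Borel function $\varphi\geq0$, we have
$$\mathbb E[\omega_v\varphi(z_v)]\le\int\varphi\,d\lambda.$$
The same holds conditionally on $z_{p,0}$, provided $v\ne(p,0)$. It follows that, for all $v$ and all $p\in F$, each of the variables
$$\frac{\omega_v\,b(z_v)^{p-1}}{I(p)},\qquad\frac{\omega_v}{\lambda(Q(z_v))},\qquad\frac{\omega_v\mathbf 1_{B(z_{p,0},r)}(z_v)}{b(z_{p,0})}$$
has expectation at most $M$. For the third variable with $v=(p,0)$, the expectation is $I(0)$, and we use \eqref{e:zero}.

We can thus fix an outcome for which all these variables are at most some $R=R(M,F)\geq1$. We may also require that all the points lie in $\supp\lambda$ and in the $M$ cubes, and that consecutive points of a chain are at distance less than $r$.

Consider one chain, and omit $q$ from the notation. Three of the points $z_1,\dots,z_{2M+1}$ lie in a common cube $Q$. So $z_i,z_j\in Q$ for some $1\le i<j-1$, and
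$$b(z_{j-1})=\omega_j\le R\lambda(Q)\le R\,b(z_i).$$
Hence some $k$ with $i<k\le j-1$ satisfies $b(z_k)\le R\,b(z_{k-1})=R\,\omega_k$. Keep only $z_0,\dots,z_k$. Do this for every chain, and let $\sigma=\sum\omega_v\delta_{z_v}$, the sum being over the indices kept.

Every kept index satisfies $\sigma(B(z_v,r))\geq b(z_v)/R$. For the last point of a chain, this follows from the choice of $k$. For any other point, the next one lies in $B(z_v,r)$ and carries the mass $b(z_v)$. The bound on the first variable now gives
$$I_\sigma(r,p)=\sum_v\omega_v\,\sigma\big(B(z_v,r)\big)^{p-1}\le nR^{2-p}I(p).$$
The bound on the third variable gives $\sigma(B(z_{p,0},r))\le nR\,b(z_{p,0})$, so that
$$I_\sigma(r,p)\geq\omega_{p,0}\big(nR\,b(z_{p,0})\big)^{p-1}=(nR)^{p-1}I(p).\qedhere$$
\end{proof}

\section{Limit spectra of fully supported measures}

We prove Theorem \ref{T:main}(a). Let $\supp\mu=K$ and $D=\lim_nD_\mu(r_n,\cdot)$. After extraction, $K$ has a profile $(h,c,\cG)$ along $(r_n)$.

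\subsection{Admissibility and condition (C1)}
Each component $A$ of $G_r$ is open in $K$, and it contains $K\cap B(x,r)$ for every $x\in A$. So it contributes at least $1$ to $I_\mu(r,0)$. Together with \eqref{e:zero}, this gives $C_r\le I_\mu(r,0)\le N_r(K)$, whence $c\le D(0)\le\max h$.

Monotonicity and convexity pass to the limit. The function $\tau(q)/q$ is nonincreasing on $(1,\infty)$ by \eqref{e:cubes}, since $\ell^q$-norms decrease with $q$. Thus $D$ is admissible.

Let $q>1$, $x\in K$ and $U=K\cap B(x,\rho)$. By H\"older's inequality,
$$\sum_{Q\in\cQ_r}\mu(Q)^q\geq\mu(U)^qN_r(U)^{1-q}.$$
As $\mu(U)>0$, \eqref{e:cubes} gives $D(q)\le\liminf_n\log_{1/r_n}N_{r_n}(U)$. Letting $\rho\to0$, we get $D(q)\le h(x)$. So $D(1+)\le\inf h$.

Now let $A\subset K$ be a nonempty Borel set. By \eqref{e:small} and Markov's inequality, for every $q<1$,
$$\mu\{x\in A;\ e_r(x)\geq t\}\le\min\Big(r^tN_r(A),\ r^{(1-q)(t-D_\mu(r,q))}\Big).$$
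Along $(r_n)$, the left side therefore tends to $0$ whenever $t>\min(\max_{\overline A}h,D(1-))$. With \eqref{e:tail}, this yields
$$\limsup_n\int_Ae_{r_n}\,d\mu\le\mu(A)\min\Big(\max_{\overline A}h,\ D(1-)\Big).$$
Sum over a finite Borel partition of $K$ and let its mesh tend to $0$. Upper semicontinuity of $h$ and dominated convergence give $D(1)\le\int\min(h,D(1-))\,d\mu$.

\subsection{Condition (C2)}
By Lemma \ref{L:rich}, we may assume that $kP_3\notin\cG$ for some $k$. Let $n$ be so large that $G_{r_n}$ has no induced $kP_3$. Let $K_n$ be the union of the components of $G_{r_n}$ that are not cliques.

Every $x\in K_n$ lies on an induced $P_3$. Indeed, if $x$ is adjacent to all the other points of its component, join it to two nonadjacent ones. Otherwise, take the first three vertices of a shortest path from $x$ to a non-neighbour.

Let $T$ be the vertex set of an induced $jP_3$ with $j$ maximal, so that $\#T<3k$. By maximality, every induced $P_3$ has a vertex at distance less than $r_n$ from $T$. Hence $K_n$ lies within $3r_n$ of $T$, and $N_{r_n}(K_n)\le M$ with $M$ independent of $n$.

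Put $\lambda_n=\mu|_{K_n}$ and $\Sigma_n(q)=\sum_A\mu(A)^q$, where $A$ runs over the components that are cliques. Then
$$I_\mu(r_n,q)=\Sigma_n(q)+I_{\lambda_n}(r_n,q).$$
For $q\le p<0$, we have $\Sigma_n(q)\le\Sigma_n(p)^{q/p}\le I_\mu(r_n,p)^{q/p}$. Thus
$$\limsup_n\log_{1/r_n}\Sigma_n(q)\le\tau^\flat(q)\le\tau(q),$$
and consequently
$$\max\big(\tau^\flat(q),\ \log_{1/r_n}I_{\lambda_n}(r_n,q)\big)\to\tau(q)\qquad(q<0).$$

Fix a finite set $F\subset(-\infty,0)$. By Lemma \ref{L:sample} and \eqref{e:graph}, there are weighted induced subgraphs $(\Gamma_n,w_n)$ of $G_{r_n}$, of bounded order, such that
$$\log_{1/r_n}I_{\lambda_n}(r_n,q)=\tau_{\Gamma_n,w_n}(q)+o(1)\qquad(q\in F).$$
When $\lambda_n=0$, we take the empty graph. Only finitely many isomorphism types occur, so $\Gamma_n\in\cG$ for large $n$. This proves (C2).

\section{Limit spectra of typical measures}

Let $\mu$ have the property of Proposition \ref{P:baire}. Let $D$ be admissible and satisfy (C1) and (C2) for the profile $(h,c,\cG)$ along $(r_n)$. Write $a_\pm=D(1\pm)$. The pairs $(a_\pm,a_\pm)$ are the two tangents to $\tau$ at $1$.

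\subsection{Reduction to piecewise affine functions}\label{S:affine}
Fix a finite set $F\subset\R$. We claim that $\tau$ can be approximated on $F$, as closely as we wish, by a function
$$\tilde\tau(q)=\max\Big(\max_{0\le j\le J}(f_j-\alpha_jq),\ \tau_{\Gamma,w}(q)\Big)$$
with the following properties:
\begin{enumerate}[(i)]
\item $0\le f_j\le\min(\alpha_j,D(0))$ for all $j$, and $f_0=D(0)$;
\item the two pairs $(a_\pm,a_\pm)$ occur among the $(f_j,\alpha_j)$;
\item $\Gamma\in\cG$ has no isolated vertex, and $w_v\geq\alpha_0$ for all $v$.
\end{enumerate}
We start the list with $(a_\pm,a_\pm)$ and the right tangents at the positive points of $F$. They satisfy (i) by Lemma \ref{L:convex}(a).

If $\tau=+\infty$ on $(-\infty,0)$, take $\Gamma$ empty and $\alpha_0$ very large. The line $D(0)-\alpha_0q$ is then below $\tau$ at the positive points of $F$, equal to $\tau$ at $0$, and very large at the negative points of $F$.

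Otherwise, let $(f_0,\alpha_0)$ be a tangent at $0$. By Lemma \ref{L:convex}(b), we can add minorants with $f\geq0$ so that the maximum of the listed lines approximates $\tau^\flat$ on $F\cap(-\infty,0)$. Then (C2) provides $(\Gamma,w)$ such that $\tilde\tau$ approximates $\tau$ on this set.

Now replace $w$ by $\max(w,\alpha_0)$. If $\underline w_v\geq\alpha_0$, the term $(1-q)\underline w_v-w_v$ does not change. If $\underline w_v<\alpha_0$, this term is at most $-\alpha_0q$ for $q<0$, both before and after the replacement. So $\tilde\tau$ is unchanged on $(-\infty,0)$. For $q\geq0$, all the new terms are at most $-\alpha_0q\le\tau(q)$, so $\tilde\tau=\tau$ on $F\cap[0,\infty)$. Finally, delete each isolated vertex $v$ and add the pair $(0,w_v)$ to the list. This leaves $\tilde\tau$ unchanged and proves the claim.

Define $\tilde D(q)=\tilde\tau(q)/(1-q)$ for $q\neq1$, and $\tilde D(1)=D(1)$. This function is finite, nonnegative and continuous on $\R\setminus\{1\}$, and it approximates $D$ on $F$.

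\subsection{Construction of the measures}
We show that $\tilde D$ satisfies the hypothesis of Proposition \ref{P:baire}. By (C1), we have $a_+\le\min(h,a_-)$ on $K$, and some convex combination $g$ of these two functions has $\int g\,d\mu=D(1)$. Thus
$$a_+\le g\le\min(h,a_-).$$
Fix $\eta>0$. Partition $K$ into finitely many Borel sets of small diameter on which $g$ has small oscillation. This gives distinct points $x_1,\dots,x_k\in K$ and weights $p_i>0$ of sum $1$ such that
$$L\Big(\mu,\sum_ip_i\delta_{x_i}\Big)<\eta,\qquad\Big|\sum_ip_ig(x_i)-D(1)\Big|<\eta.$$
Choose $\rho<\eta$ so that the balls $B(x_i,\rho)$ are disjoint. In what follows $r=r_n$ with $n$ large, and $o(1)$ refers to $n\to\infty$.

Let $T\subset K$ be an induced copy of $\Gamma$ in $G_r$. Let $S$ be a maximal subset of $\{x\in K;\ \dist(x,T)\geq r\}$ whose points are at mutual distances at least $r$. Every point of $K$ is at distance less than $r$ from $S\cup T$. Hence
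$$N_r(K)=O(\#S+\#T),\qquad N_r\big(K\cap B(x_i,\rho/2)\big)=O\big(\#(S\cap B(x_i,\rho))+\#T\big).$$
In particular $\#S\to\infty$, and $S$ meets $B(x_i,\rho)$ if $x_i$ is not isolated in $K$. If $x_i$ is isolated in $K$, then $x_i\notin T$ by (iii), so $x_i\in S$. Therefore
$$\#S\geq r^{-\max h+o(1)},\qquad\#\big(S\cap B(x_i,\rho)\big)\geq r^{-h(x_i)+o(1)}.$$

We select disjoint subsets of $S$ in three steps.
\begin{itemize}
\item Choose nonempty sets $A_i\subset S\cap B(x_i,\rho)$ with $\#A_i=r^{-g(x_i)+o(1)}$, using at most half of $S\cap B(x_i,\rho)$, rounded up.
\item At least $(\#S-k)/2$ points remain, and $f_j\le\max h$. Choose among them disjoint nonempty sets $B_0,\dots,B_J$ with $\#B_j\le r^{-f_j}$ and $\#B_j=r^{-f_j+o(1)}$.
\item Let $Z$ consist of one point of $S$ from each component of $G_r$ that meets none of the sets $A_i$, $B_j$, $T$.
\end{itemize}
Put
\begin{align*}
\nu_1&=\sum_i\frac{p_i}{\#A_i}\sum_{x\in A_i}\delta_x,\\
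\nu_2&=\sum_jr^{\alpha_j}\sum_{x\in B_j}\delta_x+\min(r^{\alpha_0},C_r^{-1})\sum_{x\in Z}\delta_x+\sum_{v\in T}r^{w_v}\delta_v.
\end{align*}
By (i) and (iii), the total mass of $\nu_2$ is at most $J+2+\#T$. Let $\nu$ be the probability measure proportional to $\nu_1+\nu_2/\log(1/r)$. It is $r$-spread, and $L(\mu,\nu)\le2\eta+o(1)$.

Each ball $B(x,r)$ with $x\in S$ contains no point of $S\cup T$ other than $x$. Since $c\le f_0\le\alpha_0$, each point of $Z$ has mass $r^{\alpha_0+o(1)}$. The contributions to $I_\nu(r,q)$ are thus as follows, the last one by \eqref{e:graph}:
\begin{align*}
A_i&:\ r^{-(1-q)g(x_i)+o(1)},&B_j&:\ r^{-(f_j-\alpha_jq)+o(1)},\\
Z&:\ \text{at most }r^{-(c-\alpha_0q)+o(1)},&T&:\ r^{-\tau_{\Gamma,w}(q)+o(1)}.
\end{align*}
Up to a factor $r^{o(1)}$, the contribution of $Z$ is dominated by that of $B_0$. By (ii) and the bounds $a_+\le g\le a_-$, the contribution of $A_i$ is dominated in the same sense by that of some $B_j$. Hence $D_\nu(r,q)\to\tilde D(q)$ for every $q\neq1$.

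For $q=1$, the atoms coming from $\nu_2$ have masses at least $r^{O(1)}$ and total mass $o(1)$. They contribute $o(1)$ to $D_\nu(r,1)$. So $D_\nu(r,1)\to\sum_ip_ig(x_i)$, which is within $\eta$ of $\tilde D(1)$. Since $\eta$ is arbitrary, Proposition \ref{P:baire} shows that $\tilde D$ is a limit spectrum of $\mu$.

\subsection{Proof of Theorem \ref{T:main}(b)}
Let $\Omega$ be the union of $\Q$ and of the set of discontinuities of $D:\R\to[0,+\infty]$. This set is countable. Apply Section \ref{S:affine} to finite sets increasing to $\Omega$, with errors tending to $0$. Each resulting $\tilde D$ is a limit spectrum of $\mu$. A diagonal choice therefore gives scales $t_n\to0$ with $D_\mu(t_n,\cdot)\to D$ on $\Omega$. By monotonicity, the convergence holds on $\R$. \qed

\subsection{The role of condition (C2)}

\begin{proof}[Proof of Theorem \ref{T:main}(c)]
Let $E\subset K$ be uniformly perfect. Choose $m$ such that, among any $m$ unit vectors of $\R^d$, two are at distance at most $1/2$. There is an integer $M$ such that, for all $x\in E$ and all small $r$, we can find $y_1,\dots,y_m\in E$ with
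$$2r\le|y_1-x|,\qquad2|y_i-x|\le|y_{i+1}-x|,\qquad|y_m-x|\le Mr.$$
Take two of them, $y$ and $z$, whose directions from $x$ differ by at most $1/2$. Label them so that $u=|y-x|$ is smaller than $R=|z-x|$. Then
$$|z-y|\le(R-u)+u/2\le R-r,\qquad|y-x|\le R/2\le R-r.$$
So $x,y,z$ is an induced path of $G_{r'}$ for every $r'\in(R-r,R]$. This is an interval of length $r$ contained in $[r,Mr]$.

Apply this to $kM$ fixed distinct points $x\in E$. Some $r'\in[r,Mr]$ belongs to at least $k$ of the resulting intervals. For small $r$, the corresponding paths are more than $Mr$ apart, so $G_{r'}$ has an induced $kP_3$.

Now let $D$ be admissible and satisfy (C1) for the profile $(h,c,\cG)$ along $(r_n)$. Choose $r_n'\in[r_n,Mr_n]$ such that $G_{r_n'}$ has an induced $k_nP_3$, with $k_n\to\infty$. Along a subsequence, we obtain a profile $(h,c',\cG')$ with the same $h$, with $c'\le c$, and with $\cG'$ rich. For this profile (C1) still holds, and (C2) holds by Lemma \ref{L:rich}. We conclude by part (b).
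\end{proof}

\begin{example}\label{E:lac}
Let $K=\{0\}\cup\{4^{-j};\ j\geq0\}$. All its profiles have $h\equiv0$ and $c=0$. Let $\tau(q)=q^2$ for $q\le0$ and $\tau(q)=0$ for $q\geq0$, and set $D(1)=0$. The corresponding $D$ is admissible and satisfies (C1), and $\tau^\flat=0$.

The graph $G_r$ consists of isolated vertices, of the clique $K\cap[0,r)$, and of one further vertex adjacent to part of this clique. Its non-isolated vertices thus have at most three different closed neighbourhoods. The isolated vertices of a weighted graph contribute a single affine function on $(-\infty,0)$. So, for $\Gamma\in\cG$, the function $\max(\tau^\flat,\tau_{\Gamma,w})$ is a maximum of at most five affine functions on $(-\infty,0)$.

Among any eleven points, such a function agrees with one affine function at three of them. It therefore cannot approximate the strictly convex function $q^2$ there. So (C2) fails, and $D$ is not a limit spectrum of any measure with support $K$.
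\end{example}

\section{Upper and lower $L^q$-dimensions}

We now prove Theorem \ref{T:table}.

\subsection{The typical values}
Let $\mu$ be typical and let $(h,c,\cG)$ be any profile. Consider the three step functions given by the following table.
$$\renewcommand{\arraystretch}{1.25}
\begin{array}{c|c|c|c|c|c|}
&q<0&q=0&0<q<1&q=1&q>1\\ \hline
D_1&+\infty&\max h&\max h&\int h\,d\mu&\inf h\\ \hline
D_2&c&c&c&0&0\\ \hline
D_3&+\infty&c&0&0&0\\ \hline
\end{array}$$
Each of them is admissible, satisfies (C1), and has $\tau^\flat=\tau$. So each is a limit spectrum of $\mu$. Conversely, by Theorem \ref{T:main}(a), every limit spectrum lies between $\min(D_2,D_3)$ and $D_1$ for some profile. Lemma \ref{L:profile} now gives the last two columns of Theorem \ref{T:table}.

For $0\le q<1$ and any $\mu\in\pk$, we have $\Du_\mu(q)\le\Du_\mu(0)\le s$ by \eqref{e:zero}. So the first column is also established for $q<1$.

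\subsection{The optimal bound for $q\geq1$}\label{S:opt}
Let $s^*$ be the supremum of $s_u(E)$ over the nonempty compact sets $E\subset K$. Finite sets have $s_u(E)=0$. Applying the previous subsection to the infinite sets $E$, we get
$$s^*\le\sup_\mu\Du_\mu(q)\le\sup_\mu\Du_\mu(1)\qquad(q\geq1).$$
Three inequalities complete the proof.

\smallskip
\emph{Step 1: $\Du_\mu(1)\le s^*$ for every $\mu\in\pk$.} Let $0<t<\Du_\mu(1)$. By \eqref{e:tail}, there are $r_n\to0$ and $\delta>0$ such that the sets $A_n=\{e_{r_n}\geq t\}$ satisfy $\mu(A_n)\geq\delta$. After extraction, $\mathbf 1_{A_n}$ converges weakly in $L^2(\mu)$ to some $\varphi\geq0$ with $\int\varphi\,d\mu\geq\delta$.

Let $E$ be the support of the measure $\varphi\mu$. For $x\in E$ and $U=E\cap B(x,\rho)$, \eqref{e:small} gives
$$r_n^tN_{r_n}(U)\geq\mu(A_n\cap U)\to\int_U\varphi\,d\mu>0.$$
The same sequence $(r_n)$ works for all $x$ and $\rho$. Hence $s_u(E)\geq t$.

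\smallskip
\emph{Step 2: $s^*\le\dim_UK$.} Let $0<t<t'<s^*$. There are $\mu\in\pk$ and $r_n\to0$ with $I_\mu(r_n,2)\le r_n^{t'}$. We may assume that $\sum_nr_n^{t'-t}<1$. By Markov's inequality, the set
$$A=\{x\in K;\ \mu(B(x,r_n))\le r_n^t\text{ for all }n\}$$
has positive measure. Put $\Delta=\bigcup_n[r_n/2,r_n)$. A set $U$ that meets $A$ and has its diameter in $\Delta$ is contained in a ball of measure at most $(2\diam U)^t$. So every cover of $K$ by sets with diameters in $\Delta$ satisfies $\sum_i(\diam U_i)^t\geq2^{-t}\mu(A)$. Thus $\dim_H^\Delta K\geq t$.

\smallskip
\emph{Step 3: $\dim_UK\le s^*$.} Let $0<t<\dim_H^\Delta K$. Remove from $K$ all the relatively open sets $U$ with $\dim_H^\Delta U\le t$. By countable stability, the remaining compact set $E$ is nonempty, and $\dim_H^\Delta(E\cap B(x,\rho))>t$ for all $x\in E$ and $\rho>0$. Choose $r_n\in\Delta$ tending to $0$. Any bounded set $A$ is covered by $N_{r_n}(A)$ sets of diameter $r_n$. Hence
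$$\liminf_n\log_{1/r_n}N_{r_n}\big(E\cap B(x,\rho)\big)\geq t$$
for all $x\in E$ and $\rho>0$, and so $s_u(E)\geq t$. \qed

\subsection{Comparison with the packing dimension}
Balka and Keleti \cite{BK} showed that $\dim_U$ and $\dim_P$ are different. Here is a compact set for which the gap is maximal.

\begin{example}\label{E:gap}
Set $n_1=1$, $m_k=(k+1)n_k$ and $n_{k+1}=(k+1)m_k$. We build finite families $\mathcal E_k$ of closed dyadic cubes of side $2^{-n_k}$, starting from a single cube.

Given $\mathcal E_k$, select $Q_k\in\mathcal E_k$ and divide it into cubes of side $2^{-m_k}$. To form $\mathcal E_{k+1}$, take one cube in the interior of each of these subcubes, and one in the interior of each other member of $\mathcal E_k$. Make the selections so that every cube of the construction contains $Q_k$ for infinitely many $k$. Let $K=\bigcap_k\bigcup\mathcal E_k$.

The set $K\cap Q_k$ meets $2^{d(m_k-n_k)}$ cubes of side $2^{-m_k}$. So every nonempty open subset of $K$ has upper box dimension $d$, and $\dim_PK=d$ by \cite[Corollary 3.9]{Fal}. On the other hand, for $k\geq2$ and $2^{-n_{k+1}}\le r<2^{-n_k}$,
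$$N_r(K\setminus Q_k)=O(\#\mathcal E_k)=O(2^{dm_{k-1}})=O(r^{-d/k}).$$
Given two balls at positive distance, one of them misses $Q_k$ once $k$ is large. Hence $s_u(E)=0$ for every nonempty compact $E\subset K$. By Section \ref{S:opt}, $\dim_UK=0$, and $\Du_\mu(q)=0$ for all $\mu\in\pk$ and all $q\geq1$.
\end{example}

\section{Concluding remarks: prevalence}

We use the notion of prevalence in convex sets due to Anderson and Zame \cite{AZ}. A Borel set $\mathcal N\subset\pk$ is \emph{shy} if the following holds for every $\lambda\in\pk$, every $\delta\in(0,1)$ and every neighbourhood $\mathcal U$ of $\lambda$: some Borel probability measure $\Lambda$, with compact support in $\mathcal U\cap((1-\delta)\lambda+\delta\pk)$, vanishes on all translates of $\mathcal N$ by finite signed measures. A property is \emph{prevalent} if it holds outside a shy set.

Olsen \cite{Ol10} studied the prevalent $L^q$-dimensions for $q\geq0$, and Bayart asked what happens for $q<0$. The argument below gives the answer for every $K$, and it covers all $q<1$ at once.

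\begin{theorem}
A prevalent $\mu\in\pk$ satisfies, for every $q<1$,
$$D_\mu(r,q)=\log_{1/r}N_r(K)+o(1)\qquad(r\to0).$$
In particular, $\Dl_\mu(q)=\underline{\dim}_BK$ and $\Du_\mu(q)=\overline{\dim}_BK$ for all $q<0$.
\end{theorem}

\begin{proof}
Let $\pi_k$ be the uniform measure on a subset of $K$ having one point in each cube of $\cQ_{2^{-k}}$ that meets $K$. Put $\pi=\sum_{k\geq1}\pi_k/(k(k+1))$. Let $\mathcal N$ be the set of $\mu\in\pk$ that dominate no positive multiple of $\pi$. It is a $G_\delta$ set.

We first show that $\mathcal N$ is shy. Write $\pi$ as a convex combination of two mutually singular measures $\pi',\pi''\in\pk$. If $\mu_0,\mu_1\in\pk$ and $\mu_1-\mu_0=t(\pi'-\pi'')$ with $t>0$, then $\mu_1\geq t\pi'$ and $\mu_0\geq t\pi''$. So no interior point of the segment $[\mu_0,\mu_1]$ lies in $\mathcal N$. Thus $\mathcal N$ meets each line parallel to $\pi'-\pi''$ in at most two points. For small $\delta'\le\delta$, we can take for $\Lambda$ the uniform measure on the segment from $(1-\delta')\lambda+\delta'\pi'$ to $(1-\delta')\lambda+\delta'\pi''$.

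Now let $\mu\notin\mathcal N$ and $q<1$. Using $\pi_k$ with $2^{-k}\le r<2^{1-k}$, we get, uniformly for $x\in K$,
$$\mu\big(B(x,r)\big)\geq r^{o(1)}/N_r(K).$$
Hence $I_\mu(r,q)\le r^{o(1)}N_r(K)^{1-q}$.

For the converse, let $S$ be a maximal $4r$-separated subset of $K$, so that $\#S\asymp N_r(K)$. The balls $B(y,2r)$, $y\in S$, are disjoint, and at least half of them have measure at most $2/\#S$. For such a $y$, we have $\mu(B(x,r))\le2/\#S$ for all $x\in B(y,r)$, while $\mu(B(y,r))\geq r^{o(1)}/N_r(K)$. Summing over these $y$ gives $I_\mu(r,q)\geq r^{o(1)}N_r(K)^{1-q}$.
\end{proof}

\end{document}
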